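\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath}
\usepackage{bbm}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{coro}{Corollary}
\newtheorem{fact}{Fact}

\theoremstyle{definition}
\newtheorem{defin}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\exend}{\hfill$\Diamond$}

\DeclareMathOperator{\mgcd}{mgcd}
\DeclareMathOperator{\cont}{cont}
\DeclareMathOperator{\trace}{tr}
\DeclareMathOperator{\Tr}{Tr}
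\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Local conjugacy of toral endomorphisms]
{Local conjugacy of toral endomorphisms \\[2mm] in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  Complete invariants are given for the conjugacy of endomorphisms of
  the $d$-torus on its rational lattices, both for a single lattice and
  for all lattices at once. They extend the determinant, the trace and
  the matrix gcd of the planar case, and need no assumption on the
  dimension, the matrix or the denominator. The underlying result is
  that each conjugacy class mod $n$ is singled out by $d+1$ twisted
  fixed point counts, taken with suitable test matrices of size $d$.
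  This size is optimal, and the number of counts is optimal up to a
  logarithmic factor.
\end{abstract}

\maketitle

\section{Introduction}

An integer matrix $M\in\Mat(d,\ZZ)$ defines a dynamical system on the
torus $\TT^d=\RR^d/\ZZ^d$ which leaves each lattice $L_n$ of
$n$-division points invariant. In the hyperbolic case, these finite
subsystems carry all periodic orbits. They are also what remains of the
map when it is discretised. Two matrices that are conjugate mod $n$
induce isomorphic directed graphs on $L_n$, a property known as having
the same \emph{local statistics} on $L_n$. It is therefore of interest
to recognise such a local conjugacy from invariants of the matrices.

For $d=2$, Baake, Roberts and Weiss \cite[Thm.~2]{BRW} proved that two
integer matrices are conjugate mod $n$ for all $n$ precisely when they
agree in determinant, trace and \emph{matrix gcd}. The last quantity is
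the gcd of the off-diagonal entries and of the difference of the
diagonal ones. Our aim is to remove the restriction on the dimension,
and also to treat each lattice on its own. The absence of a complete set
of invariants mod $n$ for $d>2$ was named in \cite{BNR} as the obstacle
to extending the planar theory. What takes the place of the matrix gcd?
Can conjugacy on $L_n$ be detected by counting points, and how many
counts does this take?

Much of the earlier work on conjugacy mod $p^{\ell}$ aims at normal
forms. These are available for $d\le 3$ and all $\ell$, see \cite{AOPV}
and references therein. For $\ell=2$, the problem was studied in
\cite{JP}, and solved for $d\le 4$ in \cite{PSS} and for $d=5$ in
\cite{MSV}. No such list can be expected in general, since already the
case $\ell=2$ contains the classification of pairs of matrices over a
field, compare \cite[Sec.~1.1]{AOPV}. The Fitting ideals of $z\one-M$
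and their refinements \cite{Ne,Ku} are invariants in every dimension,
but do not distinguish a matrix from its transpose. Conjugacy for all
$n$ has been identified with weak equivalence of ideals when the
characteristic polynomial is irreducible \cite{BMM}, and with the
isomorphism of infinitely many Bowen--Franks modules for rationally
conjugate hyperbolic automorphisms \cite{BM}.

The work closest to ours comes from representation theory. By a theorem
of Auslander \cite{Au}, see also \cite{Bo1}, a finite module is
determined by the numbers of homomorphisms into all finite modules. Over
a \emph{field}, Friedland \cite{Fr} introduced the spans of the minors
of the map $A\mapsto XA-AM$, with a generic matrix $X$, as invariants
for the simultaneous conjugacy of tuples of matrices. Bongartz
\cite{Bo2} showed that they are complete; see \cite{BF} for a recent
joint account. We borrow this construction. Its completeness proof,
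however, uses submodules as test objects. Over $\ZZ/n\ZZ$, these need
not be free, and are then not given by matrices. Our contribution is a
different argument, which shows that matrices of size $d$ still suffice
as test objects, and that only $d+1$ of them are needed.

Section~\ref{sec:prelim} introduces twisted fixed point counts and the
higher analogues of the matrix gcd. In Section~\ref{sec:reduction}, the
comparison of such counts mod $p^{\ell}$ is reduced to linear algebra
over finite fields. The main results follow in Section~\ref{sec:main},
where Theorem~\ref{thm:one} characterises conjugacy on a given lattice
and Theorem~\ref{thm:all} extends \cite[Thm.~2]{BRW} to all dimensions.
Section~\ref{sec:sharp} examines how far these criteria can be
simplified. The test matrices of Theorem~\ref{thm:one} cannot be made
smaller, and no finite list of numerical gcds can replace our invariants
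when $d\ge 3$. We finally determine when two cat maps share their local
statistics on all lattices. This turns out to be strictly weaker than
local conjugacy, even in $\SL(2,\ZZ)$, so the twist in our counts is
necessary.

\section{Notation and preliminaries}\label{sec:prelim}

We write $\ZZ_n=\ZZ/n\ZZ$ and identify $L_n=\{x\in\TT^d\mid nx=0\}$ with
$\ZZ_n^d$. The notation $M\sim_n M'$ means that the reductions of $M$
and $M'$ mod $n$ are $\GL(d,\ZZ_n)$-conjugate. When this holds for all
$n\in\NN$, the matrices are called \emph{locally conjugate}. Block
diagonal sums are denoted by $\oplus$, matrix units by $E_{ij}$, and the
companion matrix of a monic polynomial $g$ by $C_g$.

\subsection{Twisted fixed point counts}

We repeatedly use the duality of finite Abelian groups in the following
form.

\begin{fact}\label{fact:dual}
  Let $U,V$ be finite $\ZZ_n$-modules, and let $\beta\colon U\times
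  V\to\ZZ_n$ be bilinear, with left kernel $U_0$ and right kernel $V_0$.
  Then, $u\mapsto\beta(u,\cdot)$ induces an isomorphism
  $U/U_0\simeq\Hom(V/V_0,\ZZ_n)$, and one has $[U:U_0]=[V:V_0]$. \qed
\end{fact}

\begin{defin}
  For $X\in\Mat(m,\ZZ)$ and $M\in\Mat(d,\ZZ)$, let $\cS(X,M)$ be the
  linear map
  \[
     A\,\longmapsto\, XA-AM
  \]
  on $m\!\times\! d$-matrices, viewed as a square matrix of size $md$.
  The \emph{twisted fixed point count} $\nu_n(X,M)$ of $M$ with
  \emph{test matrix} $X$ is the order of the kernel of $\cS(X,M)$
  mod $n$. The same notation is used for matrices over $\ZZ_n$.
\end{defin}

Note that $\nu_n(X,M)$ is also the order of the cokernel mod $n$, and
that it is determined by the Smith normal form of $\cS(X,M)$.

\begin{fact}\label{fact:counts}
  The count $\nu_n(X,M)$ only depends on the conjugacy classes of $X$
  and $M$ mod $n$. It is multiplicative under block sums in either
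  argument and under coprime factorisations of $n$. Moreover,
  $\nu_n(X,M)=\nu_n(M,X)=\nu_n(X^t,M^t)$.
\end{fact}

\begin{proof}
  Only the last claim needs an argument. The identity
  $\trace\bigl((XA-AM)B\bigr)=\trace\bigl(A(BX-MB)\bigr)$ shows that
  $\cS(X,M)$ and $-\cS(M,X)$ are adjoint for a perfect pairing, which
  gives the first equality. The second follows by transposing
  $MB=BX$.
\end{proof}

Reading $MB=BX$ column by column, one sees that $\nu_n(X,M)$ counts the
$m$-tuples of points $b_1,\dots,b_m\in L_n$ with $Mb_j=\sum_i
X_{ij}b_i$. When $X$ is the matrix of an $m$-cycle, this is the ordinary
number of fixed points of $M^m$ on $L_n$, which explains the name.

\subsection{Higher analogues of the matrix gcd}

Let $\varXi=(\xi_{ij})$ be a $d\!\times\! d$-matrix of indeterminates.
The following is an integral version of the invariants of \cite{Fr,BF}.

\begin{defin}\label{def:G}
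  For $M\in\Mat(d,\ZZ)$ and $1\le k\le d^2$, the \emph{$k$-th gcd
  module} $\cG_k(M)$ is the additive subgroup of $\ZZ[\xi_{ij}]$ that is
  generated by the $k\!\times\! k$-minors of $\cS(\varXi,M)$. With
  $\cG_0(M):=\ZZ$, we also set
  \[
     \cG^{(n)}(M)\,:=\,\sum_{k=0}^{d^2} n^{d^2-k}\,\cG_k(M)\,,
     \quad\text{for } n\in\NN .
  \]
\end{defin}

Equivalently, $\cG^{(n)}(M)$ is generated by the maximal minors of the
$d^2\!\times\! 2d^2$-matrix $\bigl(\cS(\varXi,M)\mid n\one\bigr)$.
Taking the minors before the reduction mod $n$ is in the spirit of
\cite{Ku}. All these groups consist of polynomials of degree at most
$d^2$. Via the Hermite normal form, each of them thus amounts to a
computable list of integers whose length is bounded in terms of $d$
alone.

\begin{remark}\label{rem:planar}
  Let $\mgcd(M)$ be the gcd of all off-diagonal entries of $M$ and of
  all differences of diagonal entries. Apart from zeros, the entries of
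  $\cS(\varXi,M)$ are the $\xi_{ij}$ and $-M_{ij}$ with $i\ne j$,
  together with all $\xi_{ii}-M_{jj}$. Hence,
  \[
     \cG_1(M)\cap\ZZ\,=\,\mgcd(M)\,\ZZ\, .
  \]
  At the other end, $\cG_{d^2}(M)$ is generated by $\det\cS(\varXi,M)$,
  which becomes $\det(z\one-M)^d$ for $\varXi=z\one$. The first and the
  last gcd module thus contain the matrix gcd and the characteristic
  polynomial. For $d=2$, these are the invariants of \cite{BRW}. \exend
\end{remark}

\begin{lemma}\label{lem:G}
  Let $M,M',X\in\Mat(d,\ZZ)$ and $n\in\NN$.
  \begin{itemize}
  \item[{\rm (a)}] If $M\sim_n M'$, one has $\cG^{(n)}(M)=\cG^{(n)}(M')$.
  \item[{\rm (b)}] If, for each prime $q$, there is an integer matrix $A$
    with $MA=AM'$ and $q\nmid\det(A)$, one has $\cG_k(M)=\cG_k(M')$ for
    all $k$.
  \item[{\rm (c)}] The substitution $\varXi=X$ maps $\cG^{(n)}(M)$ onto
    $\nu_n(X,M)\,\ZZ$, and $\cG_k(M)$ onto the group generated by the
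    $k$-th determinantal divisor of $\cS(X,M)$.
  \end{itemize}
\end{lemma}

\begin{proof}
  For (a), fix a prime $q$. By the Chinese remainder theorem, there is
  an integer matrix $A$ with $MA\equiv AM'$ mod $n$ and $q\nmid\det(A)$.
  Then, $AM'A^{-1}=M+nZ$, where $Z$ has entries in the localisation
  $\ZZ_{(q)}$. If $\varrho$ denotes right multiplication by $A$, we have
  \[
     \cS(\varXi,M')\,=\,\varrho\;\cS(\varXi,M+nZ)\,\varrho^{-1},
  \]
  and $\cS(\varXi,M+nZ)-\cS(\varXi,M)$ is $n$ times a constant matrix.
  So, $\bigl(\cS(\varXi,M')\mid n\one\bigr)$ arises from
  $\bigl(\cS(\varXi,M)\mid n\one\bigr)$ by left and right multiplication
  with constant invertible matrices over $\ZZ_{(q)}$. By the
  Cauchy--Binet formula, $\cG^{(n)}(M)$ and $\cG^{(n)}(M')$ have the
  same $\ZZ_{(q)}$-span. As $q$ was arbitrary, they are equal. The same
  argument with $Z=0$ and without the additional columns gives (b).

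  For (c), recall that the gcd of the maximal minors of
  $\bigl(\cS(X,M)\mid n\one\bigr)$ is the order of its cokernel, which
  is $\nu_n(X,M)$. The other claim holds by definition.
\end{proof}

\subsection{Matrices over a field}

Let $x$ and $\sigma$ be square matrices over a field $F$, where size $0$
is permitted, and let $[x,\sigma]$ be the dimension of the space of
matrices $u$ with $xu=u\sigma$. For a monic irreducible $P\in F[z]$ and
$a\in\NN$, let $b_{P,a}(\sigma)$ be the number of elementary divisors
$P^c$ of $\sigma$ with $c\ge a$. These numbers determine the conjugacy
class of $\sigma$. The classical formula of Frobenius and Cecioni, and
its special case for a companion matrix, read
\begin{align}
   [x,\sigma] \,&=\,\sum_{P,a}\deg(P)\,b_{P,a}(x)\,b_{P,a}(\sigma)\,,
   \label{eq:frob}\\
   [C_g,\sigma]\,&=\,\sum_{P^a\mid g}\deg(P)\,b_{P,a}(\sigma)
   \,=\,\dim\ker g(\sigma)\,. \label{eq:comp}
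\end{align}
Since \eqref{eq:frob} is a positive definite form in the $b_{P,a}$, one
obtains the criterion of Gauger and Byrnes \cite{GB}.

\begin{fact}\label{fact:GB}
  If $[\sigma,\sigma]=[\sigma,\sigma']=[\sigma',\sigma']$, the matrices
  $\sigma$ and $\sigma'$ are conjugate. \qed
\end{fact}

We also need a criterion that tolerates an unknown size of $\sigma'$ and
an unknown additive constant.

\begin{lemma}\label{lem:field}
  Let $\sigma\in\Mat(e,F)$ with $e\ge 1$. There are
  $x_0,\dots,x_t\in\Mat(e,F)$, with $t\le e$, that have the following
  property. If $\sigma'\in\Mat(e',F)$ is such that
  $[x_j,\sigma]-[x_j,\sigma']$ does not depend on $j$, then $e'\ge e$.
  If also $e'=e$, then $\sigma'$ is conjugate to $\sigma$.
\end{lemma}

\begin{proof}
  Write the characteristic polynomial of $\sigma$ as $f=P_1\cdots P_t$,
  with monic irreducible factors, repetitions allowed, and with $P_1$ of
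  least degree. Let $\lambda$ be the root of $P_1$ if $P_1$ is linear,
  and $\lambda=0$ otherwise. With $g_j=P_1\cdots P_j$, define the
  $e\!\times\! e$-matrices
  \[
     x_0\,=\,C_{f+1}\qquad\text{and}\qquad
     x_j\,=\,C_{g_j}\oplus\lambda\one\quad\text{for }1\le j\le t .
  \]
  The function $\delta(x)=[x,\sigma]-[x,\sigma']$ is additive under block
  sums. Assume that it is constant on the $x_j$. As $f(\sigma)=0$,
  Eq.~\eqref{eq:comp} gives
  \[
     e-\dim\ker f(\sigma')\,=\,\delta(x_t)\,=\,\delta(x_0)
     \,=\,-\dim\ker\bigl(f(\sigma')+\one\bigr)\,\le\,0\,,
  \]
  so $e'\ge e$.

  Let now $e'=e$. Then, $f(\sigma')=0$, and all $\delta(x_j)$ vanish.
  We claim that $\delta(\lambda)=0$ for the $1\!\times\!1$-matrix
  $\lambda$. If $P_1$ is linear, this follows from $x_1=\lambda\one$.
  Otherwise, $f(0)\ne0$, so that $\lambda=0$ is an eigenvalue of neither
  $\sigma$ nor $\sigma'$. Consequently, $\delta(C_{g_j})=0$ for all $j$.
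  Taking successive differences in \eqref{eq:comp}, we find
  $b_{P,a}(\sigma)=b_{P,a}(\sigma')$ whenever $P^a\mid f$. For all other
  pairs $(P,a)$, both numbers vanish, because $f$ annihilates both
  matrices.
\end{proof}

\section{Reduction to finite fields}\label{sec:reduction}

In this section, we fix a prime power $p^{\ell}$ and write
$R=\ZZ_{p^{\ell}}$ and $\nu=\nu_{p^{\ell}}$. We attach a semisimple ring
to each matrix over $R$, by passing alternately to a radical and to a
stabiliser. This is akin to the stepwise shrinking of an algebra in
Belitskii's algorithm \cite{Se}, and to the description of conjugacy
classes mod $p^2$ through the dual of a centraliser in \cite{JP}. What
matters here is that the construction involves no choices and respects
block sums.

\subsection{A chain of subrings}

Let $N\in\varLambda:=\Mat(m,R)$, and define an alternating form on
$\varLambda$ by
\[
   \omega(a,b)\,:=\,\trace\bigl(N(ab-ba)\bigr)
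   \,=\,\trace\bigl((Na-aN)b\bigr).
\]
From $abc-cab=(abc-bca)+(bca-cab)$, we get
\begin{equation}\label{eq:cocycle}
   \omega(ab,c)\,=\,\omega(a,bc)+\omega(b,ca)\,.
\end{equation}
Starting from $\cH_0=0$ and $\cC_0=\cB_0=\varLambda$, we set
\begin{equation}\label{eq:chain}
   \cH_{i+1}=\rad(\cB_i)\,,\quad
   \cC_{i+1}=\{a\in\varLambda\mid\omega(a,\cH_{i+1})=0\}\,,\quad
   \cB_{i+1}=\cC_{i+1}+\cH_{i+1}\,,
\end{equation}
where $\rad$ is the Jacobson radical, which is the largest nilpotent
ideal of a finite ring. The first part of the next lemma shows that this
makes sense.

\begin{lemma}\label{lem:chain}
  The sets $\cC_i$ and $\cB_i$ are subrings of $\varLambda$ that contain
  the centraliser of $N$, and $\cH_i$ is a nilpotent ideal of $\cB_i$.
  The $\cH_i$ increase with $i$, while the $\cC_i$ and the $\cB_i$
  decrease.

  Moreover, let $N=M\oplus M'$ with $M\in\Mat(d,R)$, let
  $\eps=\one\oplus0$, and identify $\eps\varLambda\eps$ with $\Mat(d,R)$.
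  Then, $\eps\cH_i\eps$, $\eps\cC_i\eps$ and $\eps\cB_i\eps$ form the
  chain \eqref{eq:chain} of the matrix $M$.
\end{lemma}

\begin{proof}
  Both parts are clear for $i=0$, and we proceed by induction. Since
  $\cH_i$ is a nilpotent ideal of $\cB_i$, we have
  $\cH_i\subset\cH_{i+1}$, hence $\cC_{i+1}\subset\cC_i\subset\cB_i$. If
  $a,b\in\cC_{i+1}$ and $h\in\cH_{i+1}$, then $bh$ and $ha$ lie in the
  ideal $\cH_{i+1}$ of $\cB_i$, so $\omega(ab,h)=0$ by
  \eqref{eq:cocycle}. Thus, $\cC_{i+1}$ is a subring, and it contains
  every matrix that commutes with $N$. It follows that $\cB_{i+1}$ is a
  subring of $\cB_i$ in which $\cH_{i+1}$ is a nilpotent ideal.

  In the second part, $\eps$ commutes with $N$ and thus lies in all
  $\cC_i$. By \cite[Thm.~21.10]{Lam}, the radical of the corner ring
  $\eps\cB_i\eps$ is $\eps\rad(\cB_i)\eps=\eps\cH_{i+1}\eps$. For
  $a\in\eps\varLambda\eps$, one has $\omega(a,h)=\omega(a,\eps h\eps)$,
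  and $\omega$ restricts to the form of $M$ on $\eps\varLambda\eps$.
  Hence, $\eps\cC_{i+1}\eps=\cC_{i+1}\cap\eps\varLambda\eps$ is the
  annihilator of $\eps\cH_{i+1}\eps$ for that form. The claim for
  $\cB_{i+1}$ follows by addition.
\end{proof}

As $\varLambda$ is finite, the chain becomes stationary. We denote its
final terms by $\cH$, $\cC$ and $\cB$, so that $\cH=\rad(\cB)$ and
$\cB=\cC+\cH$. By Wedderburn's theorems,
\[
   \cQ\,:=\,\cB/\cH\,\simeq\,\cC/(\cC\cap\cH)
   \,\simeq\,\prod_i\End_{F_i}(V_i)\,,
\]
with non-zero vector spaces $V_i$ over finite fields $F_i$ of
characteristic $p$. We write $\bar b$ for the class of $b\in\cB$ in
$\cQ$, and define $\tau\colon\cQ\to p^{\ell-1}R$ by
\[
   \tau(u)\,=\,p^{\ell-1}\sum_i\Tr_{F_i/\FF_p}\bigl(\trace(u_i)\bigr).
\]
The form $(u,v)\mapsto\tau(uv)$ on $\cQ$ is symmetric and non-degenerate.

\begin{lemma}\label{lem:sigma}
  There is an element $\sigma\in\cQ$ with
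  \begin{equation}\label{eq:sigma}
     \omega(a,b)\,=\,\tau\bigl((\sigma\bar a-\bar a\sigma)\,\bar b\bigr)
     \quad\text{for all }a,b\in\cC .
  \end{equation}
  The elements with this property form a coset of the centre of $\cQ$.
  They commute with $\bar a$ whenever $a$ commutes with $N$.
\end{lemma}

\begin{proof}
  On $\cC\times\cC$, the form $\omega$ vanishes when one argument lies in
  $\cH$, so it descends to $\cQ$. By Fact~\ref{fact:dual}, there is a
  unique additive map $\partial\colon\cQ\to\cQ$ with
  $\omega(a,b)=\tau\bigl(\partial(\bar a)\bar b\bigr)$.
  Eq.~\eqref{eq:cocycle} turns into
  $\partial(uv)=\partial(u)v+u\,\partial(v)$. A central element $c$
  satisfies $c^q=c$ for some power $q>1$ of $p$, whence
  $\partial(c)=q\,c^{q-1}\partial(c)=0$. Therefore, $\partial$ is a
  product of $F_i$-linear derivations of the matrix algebras
  $\End_{F_i}(V_i)$. Such derivations are inner, which gives $\sigma$.
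  The other claims follow from the non-degeneracy of $\tau$.
\end{proof}

\subsection{Counting in the semisimple quotient}

The point of the construction is that perturbations of $N$ which are
orthogonal to $\cH$ behave like perturbations of $\sigma$.

\begin{lemma}\label{lem:count}
  Let $\eps,\eps'\in\varLambda$ be idempotents that commute with $N$. Let
  $Y\in\eps\varLambda\eps$ and $y\in\cQ$ satisfy
  $\trace(Yb)=\tau(y\bar b)$ for all $b\in\cB$, and set
  \[
     K=\{a\in\eps\varLambda\eps'\mid (N+Y)a=aN\}\,,\qquad
     \bar K=\{u\in\bar\eps\cQ\bar\eps'\mid(\sigma+y)u=u\sigma\}\,.
  \]
  Then, $K\subset\cC$, the map $a\mapsto\bar a$ sends $K$ onto $\bar K$,
  and the order of its kernel does not depend on $Y$.
\end{lemma}

\begin{proof}
  Consider the bilinear form
  \[
     \beta(a,b)\,=\,\trace\bigl(((N+Y)a-aN)\,b\bigr)
     \,=\,\omega(a,b)+\trace(Yab)
  \]
  on $\varLambda$. We first show that, for $a\in\varLambda$,
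  \begin{equation}\label{eq:perp}
     \beta(a,\cH)=0\quad\Longleftrightarrow\quad a\in\cC
     \quad\Longleftrightarrow\quad\beta(\cH,a)=0\,.
  \end{equation}
  Note that $\trace(Y\cH)=0$. If $a\in\cC_i$ and $h\in\cH_{i+1}$, both
  $ah$ and $ha$ lie in $\cH_{i+1}\subset\cH$, so that
  $\beta(a,h)=\omega(a,h)=-\beta(h,a)$. Under either of the outer
  conditions in \eqref{eq:perp}, $a\in\cC_i$ thus implies
  $a\in\cC_{i+1}$, and induction from $\cC_0=\varLambda$ gives $a\in\cC$.
  The same identity for large $i$ gives the converse implications.

  In particular, $K\subset\cC$. For $a,b\in\cC$, Eq.~\eqref{eq:sigma}
  yields
  \[
     \beta(a,b)\,=\,\tau\bigl(((\sigma+y)\bar a-\bar a\sigma)\,
     \bar b\bigr),
  \]
  so $K$ is mapped into $\bar K$. Conversely, lift $u\in\bar K$ to some
  $a\in\eps\cC\eps'$. Then, $\beta(a,\cdot)$ vanishes on $\cC$, which is
  the right kernel of $\beta$ on $\cH\times\varLambda$ by
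  \eqref{eq:perp}. Fact~\ref{fact:dual} provides an $h\in\cH$ with
  $\beta(h,\cdot)=\beta(a,\cdot)$ on all of $\varLambda$. This means
  $(N+Y)(a-h)=(a-h)N$. Since $\eps$ commutes with $N+Y$ and $\eps'$ with
  $N$, the element $a-\eps h\eps'$ lies in $K$, and its class is $u$.

  Finally, one has $\beta(\eps a\eps',b)=\beta(a,\eps'b\eps)$ for all
  $a,b\in\varLambda$. The restriction of $\beta$ to
  $\eps\cH\eps'\times\eps'\varLambda\eps$ therefore has left kernel
  $K\cap\cH$ and, by \eqref{eq:perp}, right kernel $\eps'\cC\eps$. So,
  \[
     \card(K\cap\cH)\,=\,
     \frac{\card(\eps\cH\eps')}{[\eps'\varLambda\eps:\eps'\cC\eps]}
  \]
  by Fact~\ref{fact:dual}, and this number does not involve $Y$.
\end{proof}

\begin{prop}\label{prop:reduce}
  Let $M\in\Mat(d,R)$. There are finite fields $F_1,\dots,F_s$, matrices
  $\sigma_i\in\Mat(e_i,F_i)$ with $e_i\ge1$ and $e_1+\dots+e_s\le d$, and
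  a map
  \[
     \prod_{i=1}^{s}\Mat(e_i,F_i)\longrightarrow\Mat(d,R)\,,\qquad
     x=(x_1,\dots,x_s)\longmapsto X(x)\,,
  \]
  with the following property. For each $M'\in\Mat(d,R)$, there are
  matrices $\sigma_i'\in\Mat(e_i',F_i)$, with $e_i'\ge0$, and a constant
  $c>0$ such that
  \begin{itemize}
  \item[{\rm (a)}] for all $x$, one has
  \[
     \frac{\nu(X(x),M)}{\nu(X(x),M')}\,=\,c\,\prod_{i=1}^{s}
     \card(F_i)^{[x_i,\sigma_i]-[x_i,\sigma_i']}\,;
  \]
  \item[{\rm (b)}] if $e_i'\ge e_i$ for all $i$, then $e_i'=e_i$ for all
    $i$;
  \item[{\rm (c)}] if $\sigma_i'$ is conjugate to $\sigma_i$ for all $i$,
    then $M'$ is $\GL(d,R)$-conjugate to $M$.
  \end{itemize}
\end{prop}

\begin{proof}
  We first apply the construction to $N=M$, and mark the resulting
  objects by an index $M$. Write $\cQ_M=\prod_{i=1}^s\Mat(e_i,F_i)$, and
  fix $\sigma_M=(\sigma_1,\dots,\sigma_s)$ as in Lemma~\ref{lem:sigma}.
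  For $x\in\cQ_M$, Fact~\ref{fact:dual} for the trace form on
  $\Mat(d,R)\times\cB_M$ gives a matrix $Y(x)$ with
  \begin{equation}\label{eq:Y}
     \trace\bigl(Y(x)\,b\bigr)\,=\,\tau_M\bigl((x-\sigma_M)\,\bar b\bigr)
     \quad\text{for all }b\in\cB_M .
  \end{equation}
  We set $X(x)=M+Y(x)$. Lemma~\ref{lem:count} with $\eps=\eps'=\one$ shows
  that $\nu(X(x),M)$ is a constant multiple of
  $\prod_i\card(F_i)^{[x_i,\sigma_i]}$.

  Given $M'$, we now apply the construction to $N=M\oplus M'$, with
  $\eps=\one\oplus0$ and $\eps'=0\oplus\one$. In
  $\cQ=\prod_{i=1}^{s'}\End_{F_i}(V_i)$, decompose $V_i=W_i\oplus W_i'$
  with $W_i=\bar\eps V_i$ and $W_i'=\bar\eps'V_i$. By
  Lemma~\ref{lem:chain},
  \[
     \cQ_M\,=\,\bar\eps\cQ\bar\eps\,=\,\prod_i\End_{F_i}(W_i)\,.
  \]
  We may thus number the factors such that $W_i=F_i^{e_i}$ for $i\le s$,
  while $W_i=0$ and $e_i:=0$ for $i>s$. The map $\tau$ restricts to
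  $\tau_M$. The element $\sigma$ of Lemma~\ref{lem:sigma} commutes with
  $\bar\eps$, and $\bar\eps\sigma\bar\eps$ satisfies \eqref{eq:sigma} for
  $M$, because $\cC_M=\eps\cC\eps$. It thus differs from $\sigma_M$ by a
  scalar on each $W_i$. After adding a central element of $\cQ$, we may
  assume that $\sigma$ acts on $W_i$ as $\sigma_i$. Let $\sigma_i'$ be its
  action on $W_i'$, and $e_i'=\dim_{F_i}W_i'$.

  By \eqref{eq:Y} and $\eps\cB\eps=\cB_M$, the elements $Y=Y(x)\oplus0$
  and $y=x-\sigma_M$ satisfy the assumption of Lemma~\ref{lem:count}.
  Here, $K$ is the set of solutions of $X(x)A=AM'$, placed in the upper
  right block, while $\bar K$ consists of the tuples of linear maps
  $u_i\colon W_i'\to W_i$ with $x_iu_i=u_i\sigma_i'$. So, $\nu(X(x),M')$
  is a constant multiple of
  $\prod_{i\le s}\card(F_i)^{[x_i,\sigma_i']}$, which proves (a).

  Next, view $\FF_p^{2d}$ as a $\cB$-module via reduction mod $p$. The
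  simple $\cB$-modules are the $V_i$; let $\mu_i$ be the multiplicity of
  $V_i$ in a composition series. If we had $\mu_i=0$, a lift to $\cB$ of
  the $i$-th central idempotent of $\cQ$ would annihilate all composition
  factors. It would then be nilpotent mod $p$, hence nilpotent, which is
  absurd. Thus, $w_i:=\mu_i\,[F_i:\FF_p]\ge1$. Computing the ranks of
  $\eps$ and $\eps'$ mod $p$ along the composition series gives
  \begin{equation}\label{eq:weights}
     \sum_{i=1}^{s'}w_i\,e_i\,=\,d\,=\,\sum_{i=1}^{s'}w_i\,e_i'\,.
  \end{equation}
  This implies $e_1+\dots+e_s\le d$ as well as (b).

  Under the assumption of (c), Eq.~\eqref{eq:weights} also forces
  $e_i'=0$ for $i>s$. There are then $u\in\bar\eps\cQ\bar\eps'$ and
  $v\in\bar\eps'\cQ\bar\eps$ with $\sigma u=u\sigma$ and $uv=\bar\eps$.
  By Lemma~\ref{lem:count} with $Y=0$, we can lift $u$ to an element
  $a\in K$, whose upper right block $A$ satisfies $MA=AM'$. If
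  $b\in\eps'\cB\eps$ lifts $v$, the product $ab$ lies in
  $\eps+\eps\cH\eps$ and is thus a unit of $\eps\varLambda\eps$. Hence,
  $A\in\GL(d,R)$.
\end{proof}

\section{Complete invariants for local conjugacy}\label{sec:main}

\subsection{Conjugacy on a given lattice}

We can now combine Proposition~\ref{prop:reduce} with
Lemma~\ref{lem:field} to obtain our first main result.

\begin{theorem}\label{thm:one}
  Let $d,n\in\NN$ and $M\in\Mat(d,\ZZ)$. There are matrices
  $X_0,\dots,X_d\in\Mat(d,\ZZ)$, which only depend on $M$ and $n$, such
  that the following statements are equivalent for every
  $M'\in\Mat(d,\ZZ)$:
  \begin{itemize}
  \item[{\rm (a)}] $M$ and $M'$ are conjugate mod $n$;
  \item[{\rm (b)}] $\cG^{(n)}(M)=\cG^{(n)}(M')$;
  \item[{\rm (c)}] $\nu_n(X,M)=\nu_n(X,M')$ for all $X\in\Mat(d,\ZZ)$;
  \item[{\rm (d)}] $\nu_n(X_j,M)=\nu_n(X_j,M')$ for $0\le j\le d$.
  \end{itemize}
\end{theorem}

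\begin{proof}
  The implications (a) $\Rightarrow$ (b) $\Rightarrow$ (c) are contained
  in Lemma~\ref{lem:G}, and (c) $\Rightarrow$ (d) holds for any choice of
  the $X_j$. It remains to choose them such that (d) implies (a).

  Let first $n=p^{\ell}$, and take the data of
  Proposition~\ref{prop:reduce}. For each $i$, let
  $x_{i,0},\dots,x_{i,t_i}$ be the matrices that Lemma~\ref{lem:field}
  attaches to $\sigma_i$. Consider the tuple $(x_{1,0},\dots,x_{s,0})$
  together with all tuples that arise from it when a single component
  $x_{i,0}$ is replaced by some $x_{i,j}$. Their number is at most
  \[
     1+t_1+\dots+t_s\,\le\,1+e_1+\dots+e_s\,\le\,d+1\,.
  \]
  Let $X_0,\dots,X_d$ be integer lifts of their images under
  $x\mapsto X(x)$, with repetitions if necessary.

  Assume (d). By comparing the tuples that differ in the $i$-th component
  only, we see from Proposition~\ref{prop:reduce}(a) that
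  $[x_{i,j},\sigma_i]-[x_{i,j},\sigma_i']$ does not depend on $j$.
  Lemma~\ref{lem:field} gives $e_i'\ge e_i$ for all $i$, hence $e_i'=e_i$
  by Proposition~\ref{prop:reduce}(b). The second claim of the lemma now
  shows that $\sigma_i'$ is conjugate to $\sigma_i$ for all $i$, and
  Proposition~\ref{prop:reduce}(c) yields $M\sim_n M'$.

  For general $n$, choose $X_j$ congruent to the matrix just constructed
  modulo each maximal prime power $p^{\ell}$ in $n$. Since
  $\nu_{p^{\ell}}(X,M)$ is the $p$-part of $\nu_n(X,M)$, condition (d)
  gives a conjugacy modulo each of these prime powers. The Chinese
  remainder theorem combines them into a conjugacy mod $n$.
\end{proof}

The test matrices are obtained constructively, since the proof only
requires radicals of finite rings, linear equations and the factorisation
of polynomials over finite fields.

The theorem also has a purely dynamical reading. The count $\nu_n(X,M)$ is
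the number of fixed points of the endomorphism $\one+\cS(X,M)$ of
$\TT^{d^2}$ on its $n$-division points, and a conjugacy of $M$ and $M'$
mod $n$ induces one of $\cS(X,M)$ and $\cS(X,M')$. This gives the
following consequence.

\begin{coro}
  In the situation of Theorem~$\ref{thm:one}$, one has $M\sim_n M'$ if
  and only if, for each $0\le j\le d$, the toral endomorphisms
  $\one+\cS(X_j,M)$ and $\one+\cS(X_j,M')$ have the same local statistics
  on the $n$-division points of\/ $\TT^{d^2}$. \qed
\end{coro}

\subsection{Conjugacy on all lattices}

To treat all $n$ with finitely many conditions, we use a known lifting
argument, compare \cite{AO,BMM}.

\begin{fact}\label{fact:lift}
  Let $p$ be a prime and $v\ge0$, and assume that $p^{v+1}$ divides no
  non-zero entry of the Smith normal form of $\cS(M,M')$. If
  $M\sim_{p^{v+1}}M'$, there is an integer matrix $A$ with $MA=AM'$ and
  $p\nmid\det(A)$.
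\end{fact}

\begin{proof}
  Take an integer matrix $A_0$ with $MA_0\equiv A_0M'$ mod $p^{v+1}$ and
  $p\nmid\det(A_0)$. In a basis of $\Mat(d,\ZZ)$ adapted to the Smith
  normal form, the coordinates of $A_0$ that belong to non-zero diagonal
  entries are divisible by $p$. Replacing them by $0$ gives an exact
  solution $A\equiv A_0$ mod $p$.
\end{proof}

\begin{theorem}\label{thm:all}
  Let $d\in\NN$ and $M\in\Mat(d,\ZZ)$. There are matrices
  $X_0,\dots,X_d\in\Mat(d,\ZZ)$, which only depend on $M$, such that the
  following statements are equivalent for every $M'\in\Mat(d,\ZZ)$:
  \begin{itemize}
  \item[{\rm (a)}] $M$ and $M'$ are conjugate mod $n$ for all $n\in\NN$;
  \item[{\rm (b)}] $\cG_k(M)=\cG_k(M')$ for $1\le k\le d^2$;
  \item[{\rm (c)}] $\cS(X,M)$ and $\cS(X,M')$ have the same Smith normal
    form for all $X\in\Mat(d,\ZZ)$;
  \item[{\rm (d)}] $\cS(X,M)$ and $\cS(X,M')$ have the same Smith normal
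    form for each of the matrices $X=M,M',X_0,\dots,X_d$.
  \end{itemize}
\end{theorem}

\begin{proof}
  Let $r$ be the largest entry of the Smith normal form of $\cS(M,M)$,
  with $r:=1$ when $M$ is scalar. We take the $X_j$ from
  Theorem~\ref{thm:one} for the modulus $r^2$.

  Under (a), Fact~\ref{fact:lift} applies to every prime with $v$ large
  enough, and Lemma~\ref{lem:G}(b) gives (b). Since the determinantal
  divisors determine the Smith normal form, Lemma~\ref{lem:G}(c) shows
  (b) $\Rightarrow$ (c). The step (c) $\Rightarrow$ (d) is trivial.

  Assume (d). Theorem~\ref{thm:one} gives $M\sim_{r^2}M'$. For any prime
  $p$, the cases $X=M$ and $X=M'$, together with Fact~\ref{fact:counts},
  yield
  \[
     \nu_p(M,M)\,=\,\nu_p(M,M')\,=\,\nu_p(M',M)\,=\,\nu_p(M',M')\,,
  \]
  so $M\sim_p M'$ by Fact~\ref{fact:GB}. If $p^v$ is the exact power of
  $p$ in $r$, then either $v=0$ or $p^{v+1}\mid r^2$. In both cases,
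  $M\sim_{p^{v+1}}M'$. As $\cS(M,M')$ has the Smith normal form of
  $\cS(M,M)$, Fact~\ref{fact:lift} provides an integer solution of
  $MA=AM'$ with $p\nmid\det(A)$. This is a conjugacy modulo all powers of
  $p$, and (a) follows from the Chinese remainder theorem.
\end{proof}

\begin{remark}
  For a non-scalar $M\in\Mat(2,\ZZ)$, the Smith normal form of $\cS(M,M)$
  is $\diag(r,r,0,0)$ with $r=\mgcd(M)$. Indeed, $M=a\one+rN$, where $N$
  is non-scalar modulo every prime, so that $\cS(N,N)$ has rank $2$
  modulo every prime. In view of Remark~\ref{rem:planar}, the special
  feature of the plane found in \cite[Thm.~2]{BRW} is that the first and
  the last gcd module already suffice in (b), and can be replaced by
  three numbers. \exend
\end{remark}

\section{Sharpness and local statistics}\label{sec:sharp}

\subsection{Size and number of the test matrices}

One might hope that the test matrices $M$ and $M'$ are enough, as in
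Fact~\ref{fact:GB}. This fails for a familiar kind of matrix that is not
conjugate to its transpose, compare \cite{Gu} and the types
$\mathrm{III}_0$ and $\mathrm{III}_1$ of \cite{AOPV}.

\begin{example}\label{ex:J}
  For a prime $p$ and $t\in\{0,1\}$, consider
  \[
     J=\begin{pmatrix}0&1&0\\0&0&p\\0&0&0\end{pmatrix},\qquad
     J'=\begin{pmatrix}0&p&0\\0&0&1\\0&0&0\end{pmatrix},\qquad
     Z_t=J+tp\,E_{33}\,.
  \]
  Note that $J'$ is conjugate to the transpose of $J$ by a permutation
  matrix. We work mod $p^2$, with $M\in\{J,J'\}$. For a matrix $A$ with
  rows $a_1=(\alpha,*,*)$, $a_2$ and $a_3=(u,v,w)$, the equation
  $Z_tA=AM$ means
  \[
     a_2=a_1M\,,\qquad p\,a_3=a_1M^2=(0,0,p\alpha)\,,\qquad
     tp\,a_3=a_3M\,.
  \]
  The second condition says $u\equiv v\equiv0$ and $w\equiv\alpha$
  mod $p$, which leaves $p^9$ choices for $A$. The third then becomes
  $u=tpw=0$ for $M=J$, and $v=tpw$ for $M=J'$. With
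  Fact~\ref{fact:counts}, we get
  \[
     \nu_{p^2}(J,J)\,=\,\nu_{p^2}(J,J')\,=\,\nu_{p^2}(J',J')\,=\,p^8 .
  \]
  However, $\nu_{p^2}(Z_1,J)=p^7$ and $\nu_{p^2}(Z_1,J')=p^8$, so $J$ and
  $J'$ are not conjugate mod $p^2$. \exend
\end{example}

\begin{prop}\label{prop:size}
  Smaller test matrices are insufficient in the following sense.
  \begin{itemize}
  \item[{\rm (a)}] Let $d,n\ge2$ with $(d,n)\ne(2,2)$. There are
    $M,M'\in\Mat(d,\ZZ)$ that are not conjugate mod $n$, although
    $\nu_n(X,M)=\nu_n(X,M')$ for all $X$ of size less than $d$.
  \item[{\rm (b)}] Let $d\ge3$. There are $M,M'\in\Mat(d,\ZZ)$ that are
    not locally conjugate, although $\nu_n(X,M)=\nu_n(X,M')$ for all $n$
    and all $X$ of size less than $3\lfloor d/3\rfloor$.
  \end{itemize}
\end{prop}

\begin{proof}
  (a) Choose a maximal prime power $p^{\ell}$ in $n$, with $p^{\ell}\ne2$
  if $d=2$. There are two monic integer polynomials of degree $d$ that
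  are irreducible mod $p$, distinct mod $p^{\ell}$ and congruent mod
  $n/p^{\ell}$. Let $M$ and $M'$ be their companion matrices. Modulo $p$,
  a smaller matrix $X$ shares no eigenvalue with either of them, so
  $\nu_{p^{\ell}}(X,M)=\nu_{p^{\ell}}(X,M')=1$.

  (b) By Fact~\ref{fact:counts}, we may add the same block to both
  matrices without affecting which counts agree. It thus suffices to find
  a pair for $d=3f$ that is separated by some count, but by none with a
  smaller test matrix. Fix a prime $p$ and a monic $g\in\ZZ[z]$ of degree
  $f$ that is irreducible mod $p$. For $Z\in\Mat(3,\ZZ)$, put
  $\widehat Z=Z\otimes\one+\one\otimes C_g$, and let $M=\widehat J$ and
  $M'=\widehat{J'}$. Over $R=\ZZ_{p^{\ell}}$, the space $\Mat(f,R)$ is the
  direct sum of $R[C_g]$, where $\cS(C_g,C_g)$ vanishes, and of a part
  where this map is invertible, because $g$ is separable mod $p$. Since
  \[
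     \cS(\widehat{Z_1},\widehat J\,)\,=\,
     \cS(Z_1,J)\otimes\one+\one\otimes\cS(C_g,C_g)
  \]
  and $\cS(Z_1,J)$ is nilpotent mod $p$, Example~\ref{ex:J} gives
  $\nu_{p^2}(\widehat{Z_1},M)=p^{7f}$. In the same way,
  $\nu_{p^2}(\widehat{Z_1},M')=p^{8f}$.

  Let now $X$ have size less than $3f$. When $p\nmid n$, the matrix
  $\diag(1,p,1)\otimes\one$ shows $M\sim_n M'$, so only $n=p^{\ell}$
  remains. The Fitting decomposition splits $X$ over $R$ into two blocks
  on which $g(X)$ is invertible and nilpotent, respectively. The first
  contributes a factor $1$ to both counts, so we may assume $g(X)$ to be
  nilpotent. By Hensel's lemma, $g$ then has a root in $R[X]$. This makes
  $X$ an endomorphism of a module over the local ring $O=R[z]/(g)$, whose
  maximal ideal is $pO$. Being free over $R$, this module is free over
  $O$, and its rank is at most $2$.

  A matrix of size at most $2$ over $O$ has the form $\alpha\one+p^jZ$
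  with a cyclic matrix $Z$, see \cite[Lemma~2.1]{AOPV}, and is thus
  conjugate to its transpose. In other words, $X$ is self-adjoint for a
  perfect $O$-bilinear form. Composing this form with the trace $O\to R$,
  we see that $X\sim_n X^t$. Also, $M'\sim_n M^t$, since $C_g$ is
  conjugate to its transpose. Fact~\ref{fact:counts} now gives
  $\nu_n(X,M)=\nu_n(X^t,M^t)=\nu_n(X,M')$.
\end{proof}

\begin{remark}\label{rem:number}
  The number $d+1$ in Theorem~\ref{thm:one} cannot be replaced by a number
  $k<d/\log_2(d+1)-1$. To see this, let $n=p\ge d$ be prime and
  $M=\diag(1,\dots,d)$. For $I\subset\{1,\dots,d\}$, let $M_I$ be the
  diagonal matrix whose entries are the elements of $I$. For $X$ of size
  $d$, one has $\nu_p(X,M_I)\in\{1,p,\dots,p^d\}$. Since
  $(d+1)^k<2^d/(d+1)\le\binom{d}{\lfloor d/2\rfloor}$, any $k$ test
  matrices give equal counts for two distinct sets $I,I'$ with
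  $\lfloor d/2\rfloor$ elements. Replacing the block $M_I$ of $M$ by
  $M_{I'}$ changes the conjugacy class mod $p$, but none of the $k$
  counts.

  A short list of test matrices must also depend on $M$. Indeed, by the
  proof of Proposition~\ref{prop:size}(a), a list that works for all $M$
  mod $p$ contains all but at most one of the monic irreducible
  polynomials of degree $d$ among its characteristic polynomials. \exend
\end{remark}

\subsection{Why modules are needed}

Let us call a function on $\Mat(d,\ZZ)$ a \emph{numerical gcd invariant}
when it is constant on $\GL(d,\ZZ)$-conjugacy classes and is given by the
gcd of the values of finitely many fixed integer polynomials in the
entries. The matrix gcd is an example. The most literal extension of
\cite[Thm.~2]{BRW} is false in all higher dimensions.

\begin{prop}\label{prop:nogcd}
  Let $d\ge3$. Given finitely many numerical gcd invariants, there are
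  $M,M'\in\SL(d,\ZZ)$ that agree in all of them and in the characteristic
  polynomial, but are not locally conjugate.
\end{prop}

\begin{proof}
  Let $N(u,t)=u\,(E_{12}+E_{23})+t\,E_{13}$ and $M(u,t)=\one+N(u,t)$.
  Evaluated at $M(u,t)$, each of the finitely many defining polynomials
  is either zero or of the form $u^a\bigl(c(t)+u\,h(u,t)\bigr)$, with
  integer polynomials $c\ne0$ and $h$. For a large prime $p$, we can
  choose integers $t\not\equiv t'$ mod $p$ at which none of the $c$
  vanishes mod $p$. Each of the given invariants $\gamma$ then has the
  same $p$-adic valuation at $M=M(p,t)$ and at $M'=M(p,t')$.

  Let $q^j$ be a power of a prime $q\ne p$, and choose $t''$ with
  $t''\equiv t$ mod $p$ and $t''\equiv t'$ mod $q^j$. Conjugation with
  $\one+E_{12}$ turns $M(p,t)$ into $M(p,t+p)$, so
  $\gamma(M(p,t''))=\gamma(M)$. As $M(p,t'')\equiv M'$ mod $q^j$, we see
  that $q^j$ divides $\gamma(M)$ if and only if it divides $\gamma(M')$.
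  Altogether, $\gamma(M)=\gamma(M')$.

  On the other hand, $N(p,t)^2=N(p,t')^2=p^2E_{13}$. The congruence
  $p^2N\equiv tN^2$ mod $p^3$ therefore holds for $N=M-\one$, but not for
  $N=M'-\one$.
\end{proof}

\subsection{Local statistics of cat maps}

Let us finally return to $d=2$ and determine what the ordinary fixed point
counts can see. Whether equal local statistics forces a linear conjugacy
is one of the questions in the introduction of \cite{BRW}. A parallel
problem for the groups of points of elliptic curves over finite fields is
treated in \cite{Wi,HM}. We write $D=\det(M)$ and $T=\trace(M)$, and denote
the gcd of all entries of an integer matrix $A$ by $\cont(A)$.

\begin{prop}\label{prop:cat}
  Two hyperbolic matrices $M,M'\in\GL(2,\ZZ)$ have the same local
  statistics on all lattices if and only if, possibly after replacing $M'$
  by its inverse, they agree in the four numbers
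  \[
     D\,,\quad T\,,\quad\cont(M-\one)\,,\quad\cont(2M-T\one)\,.
  \]
\end{prop}

\begin{proof}
  The local statistics on all lattices is equivalent to the orders of the
  kernels of $M^m-\one$ mod $n$ for all $m$ and $n$. This amounts to the
  Smith normal forms of all $M^m-\one$, hence to the numbers
  $\lvert\det(M^m-\one)\rvert$ and $\gamma_m:=\cont(M^m-\one)$.

  The determinants only depend on $D$ and $T$. Put
  $M^*=T\one-M=DM^{-1}$. Then, $M^j+(M^*)^j$ is an integer multiple of
  $\one$, and $M^j-(M^*)^j$ is an integer multiple of $M-M^*=2M-T\one$,
  with factors that only depend on $j$, $D$ and $T$. The identity
  \[
     M^{2j}-\one\,=\,M^j\bigl(M^j-D^j(M^*)^j\bigr)
  \]
  thus shows that the four numbers determine $\gamma_{2j}$, and that
  $\gamma_4=\lvert T\rvert\cont(2M-T\one)$. For $D=1$, they determine
  $\gamma_{2j+1}$ through
  \[
     M^{2j+1}-\one\,=\,M^j\,(M-\one)\,
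     \Bigl(\one+\sum_{i=1}^{j}\bigl(M^i+(M^*)^i\bigr)\Bigr).
  \]
  For $D=-1$ and odd $m$, taking determinants in $M^m\equiv\one$ mod
  $\gamma_m$ gives $\gamma_m\mid2$, so $\gamma_m$ is determined by the
  order of $M$ mod $2$. This order is $3$ for odd $T$. For even $T$, it is
  $1$ or $2$ according to whether $\gamma_1$ is even or odd. Since
  inversion preserves the local statistics, the condition is sufficient.

  Conversely, equal local statistics on all lattices gives equal fixed
  point counts on $\TT^2$. By \cite[Cor.~1]{BRW}, the determinants then
  agree, and the traces are either equal or, when $D=-1$, opposite. In the
  latter case, we replace $M'$ by its inverse, which makes the traces
  equal. As $T\ne0$ by hyperbolicity, the other two numbers can be read
  off from $\gamma_1$ and $\gamma_4$.
\end{proof}

\begin{example}
  The $\SL(2,\ZZ)$-matrices
  \[
     M=\begin{pmatrix}5&8\\8&13\end{pmatrix}\quad\text{and}\quad
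     M'=\begin{pmatrix}9&20\\4&9\end{pmatrix}
  \]
  both have the invariants $(1,18,4,8)$ of Proposition~\ref{prop:cat}, and
  thus the same local statistics on every lattice. Still, $M$ is conjugate
  mod $8$ neither to $M'$ nor to its inverse, because only $M$ is scalar
  mod $8$. Permutation matrices, of whatever size, are therefore not enough
  as test matrices. \exend
\end{example}

\begin{remark}
  Two quantitative points remain open. By Remark~\ref{rem:number}, the
  least number of test matrices that always suffices in
  Theorem~\ref{thm:one} lies between $d/\log_2(d+1)-1$ and $d+1$, and we
  have not determined it. When all lattices are used at once, as in
  Theorem~\ref{thm:all}, Proposition~\ref{prop:size}(b) shows that the
  size $d$ is optimal if $3$ divides $d$. For the remaining $d\ge4$, it
  might be possible to lower the size, though by at most $2$. \exend
\end{remark}

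\begin{thebibliography}{99}

\bibitem{AO}
H.~Appelgate and H.~Onishi,
Similarity problem over $\SL(n,\ZZ_p)$,
\textit{Proc.\ Amer.\ Math.\ Soc.} \textbf{87} (1983) 233--238.

\bibitem{Au}
M.~Auslander,
Representation theory of finite-dimensional algebras,
\textit{Contemp.\ Math.} \textbf{13} (1982) 27--39.

\bibitem{AOPV}
N.~Avni, U.~Onn, A.~Prasad and L.~Vaserstein,
Similarity classes of $3\times3$ matrices over a local principal ideal ring,
\textit{Commun.\ Algebra} \textbf{37} (2009) 2601--2615; arXiv:0708.1608.

\bibitem{BNR}
M.~Baake, N.~Neum\"arker and J.A.G.~Roberts,
Orbit structure and (reversing) symmetries of toral endomorphisms on
rational lattices,
\textit{Discrete Contin.\ Dyn.\ Syst.} \textbf{33} (2013) 527--553;
arXiv:1205.1003.

\bibitem{BRW}
M.~Baake, J.A.G.~Roberts and A.~Weiss,
Periodic orbits of linear endomorphisms on the $2$-torus and its lattices,
\textit{Nonlinearity} \textbf{21} (2008) 2427--2446; arXiv:0808.3489.

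\bibitem{BM}
L.F.~Bakker and P.~Martins Rodrigues,
Generalized Bowen--Franks groups and profinite conjugacy of hyperbolic
toral automorphisms, arXiv:2207.00922.

\bibitem{BMM}
L.F.~Bakker, P.~Martins Rodrigues and M.M.R.~Moreira,
Local conjugacy of irreducible hyperbolic toral automorphisms,
arXiv:1611.05551.

\bibitem{Bo1}
K.~Bongartz,
A generalization of a theorem of M.~Auslander,
\textit{Bull.\ London Math.\ Soc.} \textbf{21} (1989) 255--256.

\bibitem{Bo2}
K.~Bongartz,
A remark on Friedland's stratification of varieties of modules,
\textit{Commun.\ Algebra} \textbf{23} (1995) 2163--2165.

\bibitem{BF}
K.~Bongartz and S.~Friedland,
Complete invariants for simultaneous similarity, arXiv:2601.00379.

\bibitem{Fr}
S.~Friedland,
Simultaneous similarity of matrices,
\textit{Adv.\ Math.} \textbf{50} (1983) 189--265.

\bibitem{GB}
M.A.~Gauger and C.I.~Byrnes,
Characteristic free, improved decidability criteria for the similarity
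problem, \textit{Linear Multilinear Algebra} \textbf{5} (1977) 153--158.

\bibitem{Gu}
R.M.~Guralnick,
Similarity of matrices over local rings,
\textit{Linear Algebra Appl.} \textbf{41} (1981) 161--174.

\bibitem{HM}
C.~Heuberger and M.~Mazzoli,
Elliptic curves with isomorphic groups of points over finite field
extensions, \textit{J.\ Number Theory} \textbf{181} (2017) 89--98.

\bibitem{JP}
S.~Jambor and W.~Plesken,
Normal forms for matrices over uniserial rings of length two,
\textit{J.\ Algebra} \textbf{358} (2012) 250--256.

\bibitem{Ku}
V.L.~Kurakin,
Similarity invariants for matrices over a commutative Artinian chain ring,
\textit{Math.\ Notes} \textbf{80} (2006) 387--395.

\bibitem{Lam}
T.Y.~Lam,
\textit{A First Course in Noncommutative Rings}, 2nd ed.,
Springer, New York (2001).

\bibitem{MSV}
H.~Mukherjee, G.~Sachdeva and A.~Varghese,
Similarity classes of $5\times5$ matrices over local rings of length two,
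arXiv:2611.32387.

\bibitem{Ne}
A.A.~Nechaev,
Similarity of matrices over a commutative Artinian local ring,
\textit{Trudy Sem.\ Petrovsk.} \textbf{9} (1983) 81--101.

\bibitem{PSS}
A.~Prasad, P.~Singla and S.~Spallone,
Similarity of matrices over local rings of length two,
\textit{Indiana Univ.\ Math.\ J.} \textbf{64} (2015) 471--514;
arXiv:1212.6157.

\bibitem{Se}
V.V.~Sergeichuk,
Canonical matrices for linear matrix problems,
\textit{Linear Algebra Appl.} \textbf{317} (2000) 53--102.

\bibitem{Wi}
C.~Wittmann,
Group structure of elliptic curves over finite fields,
\textit{J.\ Number Theory} \textbf{88} (2001) 335--344.

\end{thebibliography}

\end{document}
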